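\documentclass[11pt]{article}

\usepackage{hyperref,bm,amsmath,amssymb,a4wide,cite}

\begin{document}

\title{\textbf{Relic neutrino asymmetry from spin precession in helical magnetic fields of the early Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the neutrino asymmetry $\xi=6(n_\nu-n_{\bar\nu})/T^3$ created by a helical magnetic field after the electroweak phase transition (EWPT). The Berry curvature anomaly proposed earlier for this epoch is a boundary term and gives $|\xi|\sim10^{-11}$. We show that Dirac neutrinos have a much stronger source. Together with the thermal weak potential, magnetic helicity makes the spin-flip rates of neutrinos and antineutrinos unequal. For weak back-reaction we integrate the kinetic equation for an arbitrary helicity spectrum. The magnetic moment induced by the Dirac mass alone then gives $\xi\approx10^{-9}$ in a field $B=10^{-4}T^2$. For strong back-reaction the asymmetry is driven to an attractor and freezes at $|\xi|\propto(\mu B)^{4/7}$, where $\mu$ is the magnetic moment. Helicity fixes its sign, whereas its magnitude changes by less than a factor of two for fractional helicities between $10^{-4}$ and $1$. For $\mu=10^{-12}\mu_\mathrm{B}$ and $B=10^{-6}T^2$ we obtain $|\xi|=(1\text{--}2)\times10^{-4}$. We also derive the bound $|\xi|\le5.64\,(T_0/M_Z)\sqrt r$ for any isotropic spectrum, where $T_0$ is the initial temperature and $r\ll1$ is the abundance of the sterile states produced. Its coefficient cannot be lowered.
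\end{abstract}

\section{Introduction}

Magnetic helicity is odd under CP, so it is a natural source of a particle--antiparticle asymmetry. Before EWPT it is transferred to fermions by the hypercharge anomaly~\cite{GS,KL}. A similar transfer from new gauge fields has been studied recently~\cite{KUW}. After EWPT the Maxwell field has no anomalous coupling of this kind to neutrinos. The observational bound on their asymmetry, $|\xi|<0.07$ from big bang nucleosynthesis (BBN)~\cite{Dolgov}, lies far above the baryon asymmetry. It is therefore natural to ask how large a value of $\xi$ an ordinary magnetic field can create in the broken phase.

Semikoz and Dvornikov addressed this question in Refs.~\cite{SD,DS}. They added the Berry curvature to the Boltzmann equation for massless neutrinos and found an anomaly of order $G_\mathrm{F}^2$, proportional to the magnetic helicity. For a maximally helical field $B=0.1T^2$ with a continuous spectrum it gives $|\xi|=1.3\times10^{-11}$. We know of no later calculation that improves on this value.

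In the present work we take neutrinos to be Dirac particles with a magnetic moment $\mu$. This is our one additional assumption about particle physics. Spin precession in a primordial field then populates the sterile helicity states~\cite{SW}. This process has been used to constrain $\mu B$ through the total sterile abundance~\cite{LS,ERS,EGR,EERS,LV}. The general depolarization rate in Eq.~(2.9) of Ref.~\cite{EERS} contains a parity-odd field correlator, which drops out of that calculation when the refractive energy is set to zero. It is also known that the twist of a field shifts the spin-flip resonance~\cite{Smirnov,JP}, including in the early Universe~\cite{Athar}. The influence of Majorana spin-flavor precession on a lepton asymmetry was studied in Ref.~\cite{BCDK}. Finally, the feedback of an asymmetry on its own production through the matter potential is familiar from active--sterile oscillations~\cite{FTV}. To our knowledge, the asymmetry generated by spin flips in a random helical field has not been calculated.

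We find that it exceeds the result of Ref.~\cite{SD} by a factor $10^2$ for the minimal moment of a Dirac neutrino, and by about $10^7$ for a moment close to the astrophysical limit. In both cases the field is much weaker than in Ref.~\cite{SD} and has a larger correlation length. Our main results are the asymmetries in Eqs.~\eqref{weak} and~\eqref{main} and the upper bound in Eq.~\eqref{bound}.

The plan of the paper is the following. In Sec.~\ref{sec:spin} we integrate the anomaly of Ref.~\cite{SD} and introduce the spin precession Hamiltonians. In Sec.~\ref{sec:kin} we derive the kinetic equations and the upper bound. In Sec.~\ref{sec:gen} we solve these equations in the expanding Universe, treating the back-reaction first for a monochromatic and then for a Batchelor spectrum. Section~\ref{sec:concl} contains our conclusions. The sizes of the neglected effects are estimated in Appendix~\ref{sec:app}.

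\section{Berry curvature anomaly and spin precession\label{sec:spin}}

We consider a statistically homogeneous and isotropic magnetic field with the energy and helicity spectra
\begin{equation}
  \tfrac12\langle\mathbf B^2\rangle=\int\rho_\mathrm{B}(k)\,\mathrm dk,\qquad
  \langle\mathbf A\cdot\mathbf B\rangle=\int h(k)\,\mathrm dk,\qquad
  |h|\le\frac{2\rho_\mathrm{B}}{k}.
\end{equation}
We use Heaviside units and write $B^2=\langle\mathbf B^2\rangle$. The temperature is inversely proportional to the scale factor, and the Hubble rate is $H=T^2/M_0$. The comoving variables are $\tilde k=k/T$, $\tilde p=p/T$, $\tilde B=B/T^2$, and $\tilde h\,\mathrm d\tilde k=h\,\mathrm dk/T^3$.

The anomaly of Ref.~\cite{SD} reads
\begin{equation}
  \frac{\mathrm d}{\mathrm dt}(n_\nu-n_{\bar\nu})=-\frac1{4\pi^2}\langle\mathbf E_e\cdot\mathbf B_e\rangle,\qquad
  \mathbf E_e=-\partial_t\mathbf a-\nabla a_0,\qquad \mathbf B_e=\nabla\times\mathbf a .
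\end{equation}
Here $\mathbf a=-g_e\nabla\times\mathbf B$ is the weak potential of the electron current, and $g_e=\sqrt2G_\mathrm{F}c_\mathrm{V}/e$. Since $\partial_t\langle\mathbf a\cdot\mathbf B_e\rangle=-2\langle\mathbf E_e\cdot\mathbf B_e\rangle$, this equation can be integrated in a comoving volume for any evolution of the field:
\begin{equation}\label{boundary}
  \xi-\frac{3g_e^2T^4}{4\pi^2}\int\tilde k^4\tilde h\,\mathrm d\tilde k=\text{const}.
\end{equation}
The change of $\xi$ thus depends on the end points only. It vanishes for a field that is created and decays within the broken phase. The value $1.3\times10^{-11}$ is the second term of Eq.~\eqref{boundary} at $T_0=10\,\text{GeV}$, where $\xi$ was set to zero in the presence of the field. The larger values given in Ref.~\cite{SD} for a monochromatic spectrum contain a factor $(T_0/T)^3$, which is absent once the dilution of the density is included.

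For a Dirac neutrino, lepton number can instead be stored in the sterile states. Consider a particle moving along the third axis, and let $B_\pm=B_1\pm\mathrm iB_2$. In the basis of positive and negative helicity, the Hamiltonians of the neutrino and the antineutrino are~\cite{EGR,EERS}
\begin{equation}\label{ham}
  \mathcal H_\nu=\begin{pmatrix}0&-\mu B_-\\-\mu B_+&V_L-V_T\end{pmatrix},\qquad
  \mathcal H_{\bar\nu}=\begin{pmatrix}-V_L-V_T&\mu B_-\\ \mu B_+&0\end{pmatrix}.
\end{equation}
The active state is the lower component for $\nu$ and the upper one for $\bar\nu$. The potential $V_L$ is produced by the asymmetry itself, and $V_T$ is the CP-even thermal potential~\cite{NR,EGR}:
\begin{equation}\label{pot}
  V_L=2\sqrt2G_\mathrm{F}(n_\nu-n_{\bar\nu})=\frac{\sqrt2}{3}G_\mathrm{F}T^3\xi,\qquad
  V_T=\frac{7\sqrt2\pi^2}{45}\frac{G_\mathrm{F}\,pT^4}{M_Z^2}\equiv c_TG_\mathrm{F}^2pT^4,
\end{equation}
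with $c_T=22.4$. Collisions damp the coherence of the two states at the rate $D\approx(7\pi/48)G_\mathrm{F}^2pT^4\approx0.02V_T$~\cite{EGR}.

We treat a single species with a magnetic moment. Equation~\eqref{pot} applies to $\nu_\tau$ at $25\,\text{MeV}\lesssim T\lesssim150\,\text{MeV}$, where $\tau$ leptons are absent and flavor oscillations are suppressed. The expression for $V_T$ also applies to the mass eigenstate $\nu_3$ at a few MeV (see Appendix~\ref{sec:app}).

The origin of the effect can be read off from Eq.~\eqref{ham}. In a wave of positive helicity along the trajectory, $B_+\propto e^{-\mathrm ikx_3}$. The neutrino is then in resonance at $V_L-V_T=k$, and the antineutrino at $V_L+V_T=k$. At $\xi=0$ only the antineutrino can be converted resonantly.

\section{Neutrino kinetic equations accounting for the magnetic helicity\label{sec:kin}}

\paragraph{(a) Spin flips in a random field.} Let $f$ and $f_s$ be the active and sterile occupation numbers of a neutrino mode, and let $\varrho$ be the upper off-diagonal element of its density matrix. With $V=V_L-V_T$, Eq.~\eqref{ham} gives along the trajectory
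\begin{equation}
  \dot f_s=2\mu\,\mathrm{Im}(B_+\varrho),\qquad
  \dot\varrho=(\mathrm iV-D)\varrho+\mathrm i\mu B_-(f-f_s).
\end{equation}
We work to order $\mu^2$, with $f$, $f_s$, and $V$ varying slowly over a correlation length of the field. Solving the second equation, substituting the result into the first, and averaging over the field, we obtain $\dot f_s=S(V)(f-f_s)$, where
\begin{equation}\label{Sdef}
  S(\omega)=\mu^2\int_{-\infty}^{\infty}\mathrm d\tau\,e^{\mathrm i\omega\tau-D|\tau|}\,\mathcal C(\tau),\qquad
  \mathcal C(\tau)=\langle B_+(t+\tau)B_-(t)\rangle .
\end{equation}
This is the known rate of Refs.~\cite{ERS,EERS}. The argument of $S$ is the difference between the lower and upper diagonal elements of the Hamiltonian. For antineutrinos this difference is $V_L+V_T$. Therefore
\begin{equation}\label{kin}
  \dot f_s=J\equiv S(V_L-V_T)(f-f_s),\qquad
  \dot{\bar f}_s=\bar J\equiv S(V_L+V_T)(\bar f-\bar f_s).
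\end{equation}
Weak collisions keep $f$ and $\bar f$ in the Fermi--Dirac form and conserve the active lepton number. The asymmetry then obeys
\begin{equation}\label{master}
  \frac{\mathrm d\xi}{\mathrm dt}=\frac3{\pi^2}\int_0^\infty\tilde p^2\,\mathrm d\tilde p\,(\bar J-J).
\end{equation}

We measure the sterile population by the ratio $r$ of its energy density to $7\pi^2T^4/120$, the energy density of one active species. The sterile states are initially empty, and we always have $r\ll1$. Unless stated otherwise, we neglect the inverse transitions, i.e., we omit $f_s$ and $\bar f_s$ in $J$ and $\bar J$.

In a nonhelical field $S$ is an even function, and the right-hand side of Eq.~\eqref{master} vanishes at $\xi=0$.

\paragraph{(b) Accounting for the helicity.} Take a circularly polarized mode of helicity $\lambda=\pm1$ and amplitude $B_0$, with the wave vector $\mathbf k=k(\sin\theta,0,\cos\theta)$:
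\begin{equation}
  \mathbf B=\frac{B_0}{2}\left[(\cos\theta,\ \mathrm i\lambda,\ -\sin\theta)\,e^{\mathrm i\mathbf k\cdot\mathbf x}+\text{c.c.}\right],\qquad \nabla\times\mathbf B=\lambda k\mathbf B .
\end{equation}
On the trajectory $x_3=t$ we have, with $c=\cos\theta$,
\begin{equation}
  B_+=\frac{B_0}{2}\left[(c-\lambda)e^{\mathrm ikct}+(c+\lambda)e^{-\mathrm ikct}\right].
\end{equation}
We average over $c$ and the phase, and sum over the modes. The two helicities carry the energies $\rho_\lambda=(\rho_\mathrm{B}+\lambda kh/2)/2\ge0$, so that
\begin{equation}
  \mathcal C(\tau)=\frac12\sum_\lambda\int\mathrm dk\,\rho_\lambda(k)\int_{-1}^1\mathrm dc\,(1+\lambda c)^2e^{-\mathrm ikc\tau}.
\end{equation}
For $D\to0$, Eq.~\eqref{Sdef} becomes
\begin{equation}\label{S}
  S(\omega)=\pi\mu^2\sum_\lambda\int_{|\omega|}^\infty\frac{\mathrm dk}{k}\,\rho_\lambda\left(1+\frac{\lambda\omega}{k}\right)^2
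  =\pi\mu^2\int_{|\omega|}^\infty\frac{\mathrm dk}{k}\left[\rho_\mathrm{B}\left(1+\frac{\omega^2}{k^2}\right)+\omega h\right].
\end{equation}
A finite $D$ convolves this function with a Lorentzian of half-width $D$. The last term in Eq.~\eqref{S} is odd in $\omega$ and provides a source in Eq.~\eqref{master}. In contrast to Eq.~\eqref{boundary}, this source is not a total derivative, and it acts even when the helicity is conserved.

Suppose that $h\ge0$ and that the spectrum ends at $k_\mathrm{max}$. Then $S(\omega)\ge S(-\omega)$ for $\omega>0$, also after the convolution, and so $\dot\xi\ge0$ at $\xi=0$. If instead $V_L\ge k_\mathrm{max}$, the point $V_L+V_T$ is farther than $V_L-V_T$ from every point of the interval $|\omega|\le k_\mathrm{max}$. Since also $\bar f\le f$, we then have $\dot\xi\le0$. For a constant $\tilde k_\mathrm{max}$, the expansion only lowers $V_L/k_\mathrm{max}$. Hence a solution starting from $\xi=0$ satisfies
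\begin{equation}\label{strip}
  0\le V_L\le k_\mathrm{max}
\end{equation}
at all times. Reversing the sign of $h$ reverses the sign of $\xi$.

\subsection{Upper bound for an arbitrary spectrum\label{sec:bound}}

We first show that, for any spectrum and any $D$,
\begin{equation}\label{lemma}
  S(\omega)/|\omega|\ \text{ does not increase with }|\omega|\text{ on either half-line.}
\end{equation}
For $D=0$ this follows from the first form of Eq.~\eqref{S}. Indeed, $(1\pm c)^2/c=c+1/c\pm2$ is nonnegative and decreasing for $0<c=|\omega|/k\le1$, and the range of integration shrinks as $|\omega|$ grows.

Consequently, the undamped $S$ is a superposition, with nonnegative weights, of the ramps $\omega\,\theta(\omega)\theta(\omega_0-\omega)$ and their mirror images. Let $R(\omega)$ be one such ramp convolved with the Lorentzian. Put $d_0=\omega^2+D^2$ and $d_1=(\omega_0-\omega)^2+D^2$, and let $\Theta=\int_0^{\omega_0}D\,\mathrm d\omega'/[(\omega'-\omega)^2+D^2]$. Direct integration gives
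\begin{equation}
  \pi R=\omega\Theta+\frac D2\ln\frac{d_1}{d_0},\qquad \pi R'=\Theta-\frac{\omega_0D}{d_1}.
\end{equation}
Using $\ln(d_1/d_0)\ge1-d_0/d_1=(\omega_0^2-2\omega_0\omega)/d_1$, we find for every real $\omega$
\begin{equation}
  \pi(R-\omega R')=\frac D2\ln\frac{d_1}{d_0}+\frac{\omega\omega_0D}{d_1}\ge\frac{D\omega_0^2}{2d_1}>0 .
\end{equation}
The inequality $S\ge\omega S'$ is linear in $S$ and invariant under reflection. It therefore holds for the whole superposition, which proves Eq.~\eqref{lemma}.

Now let $\xi\ge0$, so that $\bar f\le f$. We claim that
\begin{equation}
  (V_L-V_T)\bar J\le(V_L+V_T)J .
\end{equation}
For $V_L\le V_T$ the left-hand side is not positive. For $V_L>V_T$ the claim follows from Eq.~\eqref{lemma}. The case $\xi<0$ is the mirror image of this one. Thus, for each momentum and either sign of $\xi$,
\begin{equation}\label{pointwise}
  V_L(\bar J-J)\le V_T(\bar J+J).
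\end{equation}
Since $V_T\propto p$, the integral of the right-hand side is proportional to the rate at which sterile energy is produced:
\begin{equation}\label{W}
  \frac3{\pi^2}\int\tilde p^2\,\mathrm d\tilde p\,V_T(\bar J+J)=W\dot r,\qquad
  W\equiv\frac{7\pi^2}{20}c_TG_\mathrm{F}^2T^5=77.3\,G_\mathrm{F}^2T^5 .
\end{equation}
Combining Eqs.~\eqref{pot}, \eqref{master}, \eqref{pointwise}, and~\eqref{W}, we get
\begin{equation}\label{diffbound}
  \xi\dot\xi\le\epsilon(T)\,\dot r,\qquad
  \epsilon(T)\equiv\frac{3W}{\sqrt2G_\mathrm{F}T^3}=\frac{49\pi^4}{300}\frac{T^2}{M_Z^2}.
\end{equation}
If $\xi=r=0$ at $T=T_0$, then at all later times
\begin{equation}\label{bound}
  |\xi|\le\left(2\int\epsilon\,\mathrm dr\right)^{1/2}\le\frac{7\pi^2}{\sqrt{150}}\,\frac{T_0}{M_Z}\sqrt r=5.64\,\frac{T_0}{M_Z}\sqrt r .
\end{equation}
The bound does not involve the magnetic moment, nor the strength, spectrum, or evolution of the field. In Sec.~\ref{sec:toy} we show that its coefficient is optimal.

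\section{Generation of the asymmetry in the expanding Universe\label{sec:gen}}

From now on we take the comoving spectra and $M_0$ to be constant and set $D\to0$. Both approximations are discussed in Appendix~\ref{sec:app}. There are two regimes, depending on whether $V_L$ becomes comparable to the typical wave number $k$ of the field.

If $V_L\ll k$ at all times, we can put $V_L=0$ and $f=\bar f=(e^{\tilde p}+1)^{-1}$ in Eq.~\eqref{master}. By Eq.~\eqref{S},
\begin{equation}
  S(V_T)-S(-V_T)=2\pi\mu^2c_TG_\mathrm{F}^2\,\tilde p\,T^7\int\frac{\mathrm d\tilde k}{\tilde k}\,\tilde h\,\theta(T_*-T),\qquad
  T_*=\left(\frac{\tilde k}{c_TG_\mathrm{F}^2\tilde p}\right)^{1/4}.
\end{equation}
With $\mathrm dt=-M_0\,\mathrm dT/T^3$, the integral of this expression over the whole history is $(2\pi/5)\mu^2M_0\int\tilde hT_*\,\mathrm d\tilde k$. The remaining momentum integral is
\begin{equation}
  I=\int_0^\infty\frac{\tilde p^{7/4}\,\mathrm d\tilde p}{e^{\tilde p}+1}=(1-2^{-7/4})\,\Gamma(\tfrac{11}{4})\,\zeta(\tfrac{11}{4})=1.424 .
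\end{equation}
The relic asymmetry for an arbitrary helicity spectrum is therefore
\begin{equation}\label{weak}
  \xi^{(\infty)}=\frac{6I}{5\pi c_T^{1/4}}\,\frac{\mu^2M_0}{\sqrt{G_\mathrm{F}}}\int\tilde k^{1/4}\tilde h\,\mathrm d\tilde k
  =0.250\,\frac{\mu^2M_0}{\sqrt{G_\mathrm{F}}}\int\tilde k^{1/4}\tilde h\,\mathrm d\tilde k .
\end{equation}
It does not depend on the initial temperature, provided that this exceeds $T_*$ for the relevant modes. The weight $\tilde k^4$ of Eq.~\eqref{boundary} is replaced by $\tilde k^{1/4}$, so the contribution of large-scale fields is only mildly suppressed.

For larger $\mu B$ the back-reaction must be kept. Since $V_T/k\propto T^4$, the system eventually enters the stage $V_T\ll k$. We expand Eq.~\eqref{kin} to first order in $V_T$, this time keeping the inverse transitions. Then
\begin{equation}
  \bar J-J=V_TS'(V_L)\,(f+\bar f-f_s-\bar f_s)-S(V_L)\,(f-\bar f+\bar f_s-f_s).
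\end{equation}
The functions $S(V_L)$ and $S'(V_L)$ do not depend on the momentum. The excess of sterile antineutrinos equals the excess of active neutrinos. The moment equations therefore close, and to leading order in $\xi$ and $V_T/k$ they read
\begin{equation}\label{closed}
  \dot\xi=(1-r)\,W\,S'(V_L)-2S(V_L)\,\xi,\qquad \dot r=(1-r)\,S(V_L).
\end{equation}
Since $\omega S'\le S$, Eq.~\eqref{diffbound} remains valid for this system. The washout term is removed by passing to the variable $\xi/(1-r)^2$, which changes the coefficients only by a relative amount $\mathcal O(r)$. For $r\ll1$ we are left with
\begin{equation}\label{gradient}
  \dot\xi=W\,S'(V_L).
\end{equation}

According to Eq.~\eqref{gradient}, the potential $V_L$ moves toward a maximum of $S$. Where this maximum lies depends on the shape of the spectrum and not on $\mu B$. For any causal spectrum, $\rho_\mathrm{B}=\mathcal O(k^4)$ at small $k$~\cite{DC}, Eq.~\eqref{S} gives
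\begin{equation}\label{instab}
  S'(0)=\pi\mu^2\int\frac{h}{k}\,\mathrm dk,\qquad S''(0)=2\pi\mu^2\int\frac{\rho_\mathrm{B}}{k^3}\,\mathrm dk>0 .
\end{equation}
Hence $\xi=0$ is an unstable point of Eq.~\eqref{gradient} even for a nonhelical field. A small helicity is enough to select the sign of the growing asymmetry.

For both spectra considered below, $h=2q\rho_\mathrm{B}/k$ with a constant fractional helicity $q$, and
\begin{equation}
  S(\omega)=s_0\,\frac{\mu^2B^2}{k_\mathrm{max}}\,s(x),\qquad x=\frac{\omega}{k_\mathrm{max}},\qquad s(0)=1 .
\end{equation}
We take $0<q\le1$. We define the freeze-out temperature $T_f$ and the asymmetry $\xi_f$ at which $V_L(T_f)=k_\mathrm{max}(T_f)$:
\begin{equation}\label{Tf}
  T_f^{-7}=\frac{7\sqrt2\pi^2}{60}\,c_Ts_0\,\frac{M_0G_\mathrm{F}^3\mu^2\tilde B^2}{\tilde k_\mathrm{max}^3},\qquad
  \xi_f=\frac{3\tilde k_\mathrm{max}}{\sqrt2G_\mathrm{F}T_f^2}.
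\end{equation}
In the variables $z=T/T_f$ and $y=\xi/\xi_f$, we have $x=V_L/k_\mathrm{max}=yz^2$. Equation~\eqref{gradient} takes the two equivalent forms
\begin{equation}\label{ode}
  -\frac{\mathrm dy}{\mathrm dz}=z^4s'(yz^2),\qquad
  -z\frac{\mathrm dx}{\mathrm dz}=z^7s'(x)-2x .
\end{equation}
For $z\gg1$, $x$ stays at the maximum of $s$, and the asymmetry grows as $T^{-2}$. For $z\ll1$ it is frozen. The relic value is $\xi^{(\infty)}=C\xi_f$, where $C=y(0)$.

\subsection{Monochromatic spectrum\label{sec:toy}}

For $\rho_\mathrm{B}=\frac12B^2\delta(k-k_\mathrm{max})$, Eq.~\eqref{S} gives
\begin{equation}
  s_0=\frac\pi2,\qquad s(x)=(1+2qx+x^2)\,\theta(1-|x|).
\end{equation}
Inside the band Eq.~\eqref{ode} is linear, $-\mathrm dy/\mathrm dz=2z^4(q+yz^2)$. If the initial temperature is high enough, $x$ reaches the edge $x=1$. It is held there, to within $\mathcal O(V_T/k_\mathrm{max})$, because the antineutrinos go out of resonance first. By the second form of Eq.~\eqref{ode}, $x$ leaves the edge when $z^7s'(1^-)=2$, i.e., at $z_1=(1+q)^{-1/7}$. Integrating from $y(z_1)=z_1^{-2}$ down to $z=0$, we obtain
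\begin{equation}
  C=z_1^{-2}e^{2z_1^7/7}+2q\int_0^{z_1}z^4e^{2z^7/7}\,\mathrm dz .
\end{equation}
This gives $C=e^{2/7}=1.33$ for $q\to0$ and $C=1.67$ for $q=1$.

The same spectrum shows that Eq.~\eqref{bound} is sharp. Prescribe a time-dependent wave number $k_\mathrm{max}=V_L/x$ with a fixed $x<1$. For $r\ll1$, Eq.~\eqref{closed} gives
\begin{equation}
  \xi\dot\xi=\epsilon\,\frac{xs'(x)}{s(x)}\,\dot r=\epsilon\,\frac{2qx+2x^2}{1+2qx+x^2}\,\dot r ,
\end{equation}
and the fraction tends to one as $x\to1$. The expansion in $V_T$ requires $\xi\gg\epsilon/(1-x)$. When $r\gg\epsilon/(1-x)^2$, this holds except during an initial stage that contributes negligibly to $\xi^2$ and $r$. If the conversion takes place close to $T_0$, Eq.~\eqref{bound} is therefore saturated in the limit $\epsilon\ll r\ll1$.

\subsection{Continuous Batchelor spectrum\label{sec:batch}}

We now use the spectrum of Ref.~\cite{SD}, $\rho_\mathrm{B}=5B^2k^4/(2k_\mathrm{max}^5)$ for $k<k_\mathrm{max}$.

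In the regime of weak back-reaction, Eq.~\eqref{weak} becomes
\begin{equation}\label{weakB}
  \xi^{(\infty)}=0.294\,q\,\frac{\mu^2\tilde B^2M_0}{\sqrt{G_\mathrm{F}}\;\tilde k_\mathrm{max}^{3/4}} .
\end{equation}
A Dirac mass induces the moment $\mu=3.2\times10^{-19}\mu_\mathrm{B}\,(m/\text{eV})$~\cite{FS}, where $\mu_\mathrm{B}=296\,\text{GeV}^{-1}$. For the normal mass hierarchy $\nu_3$ dominates, with $m=0.05\,\text{eV}$. Taking $q=1$, $\tilde B=10^{-4}$, $\tilde k_\mathrm{max}=10^{-18}$, and $M_0=2.24\times10^{18}\,\text{GeV}$, we get
\begin{equation}\label{num1}
  \xi^{(\infty)}\approx1.4\times10^{-9}.
\end{equation}
This asymmetry is produced at $T\approx3\,\text{MeV}$, where $V_L/k_\mathrm{max}<0.1$, so the neglect of the back-reaction is consistent. It is a hundred times the result of Ref.~\cite{SD} and requires no new interaction.

For strong back-reaction we need the function $s$. From Eq.~\eqref{S}, for $|x|\le1$,
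\begin{equation}
  s_0=\frac{5\pi}8,\qquad s(x)=1+2x^2-3x^4+\frac{8q}{3}\,x\,(1-|x|^3).
\end{equation}
On $0\le x\le1$ its derivative,
\begin{equation}
  s'(x)=4x(1-3x^2)+\frac{8q}3(1-4x^3),
\end{equation}
is concave and has a single zero $x_*$. For all $0<q\le1$ we have
\begin{equation}
  0.577<x_*<0.609<4^{-1/3},\qquad s'\le3.32,\qquad s\le2.6 .
\end{equation}
The attractor $x_*$ thus moves by only $5\%$ over the whole range of $q$. Let us bound $C$ on both sides for the solution with $y=0$ at $z_0=T_0/T_f>1$. By Eq.~\eqref{ode}, this solution stays in the interval $0\le x\le x_*$.

For the upper bound, we use $y(z)\le x_*/z^2$ and integrate Eq.~\eqref{ode} from $z$ to zero. Choosing $z=0.87$ gives
\begin{equation}\label{upper}
  C\le\frac{0.609}{z^2}+\frac{3.32}{5}z^5<1.136 .
\end{equation}

For the lower bound, we first estimate the seed provided by the helicity. Concavity gives $s'\ge(8q/3)(1-x/x_*)$. In terms of $\sigma=(z_0^7-z^7)/7$, Eq.~\eqref{ode} then implies $\mathrm dy/\mathrm d\sigma\ge(8q/3)(z_0^{-2}-y/x_*)$. At the point $z_1$ defined by $z_1^7=z_0^7-1$, we obtain
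\begin{equation}\label{seed}
  y(z_1)\ge\frac{x_*}{z_0^2}\left[1-\exp\left(-\frac{8q}{21x_*}\right)\right]\ge\frac{q}{4z_0^2}.
\end{equation}
The last step uses $1-e^{-\beta}\ge\beta(1-\beta/2)$ with $\beta=8q/(21x_*)<0.67$.

Next, the substitution $u=y^{-2}$ turns Eq.~\eqref{ode} into
\begin{equation}\label{ueq}
  \frac{\mathrm du}{\mathrm dz}=8z^6(u-3z^4)+\frac{16q}{3}z^4\left(u^{3/2}-4z^6\right).
\end{equation}
The last term is nonnegative, because $u^{3/2}=z^6/x^3$ and $x<4^{-1/3}$. Therefore
\begin{equation}
  \frac{\mathrm d}{\mathrm dz}\left(ue^{-8z^7/7}\right)\ge-24z^{10}e^{-8z^7/7}.
\end{equation}
We integrate this inequality from $0$ to $z_1$, extend the integral on the right to infinity, and use Eq.~\eqref{seed}:
\begin{equation}\label{lower}
  C^{-2}\le3\left(\tfrac78\right)^{4/7}\Gamma\left(\tfrac{11}7\right)+\frac{51z_0^4}{q^2}\,e^{-8z_0^7/7}
  =2.476+\frac{51z_0^4}{q^2}\,e^{-8z_0^7/7}.
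\end{equation}
For $z_0\ge1.6$ and $q\ge10^{-4}$ the last term is below $0.002$, so $C>0.63$.

The result is insensitive to the earlier history. The derivative of the right-hand side of Eq.~\eqref{ueq} with respect to $u$ is at least $8z^6$. The difference of two solutions therefore shrinks at least by the factor $e^{-8z_1^7/7}$ between $z_1$ and $0$. Replacing $x(z_0)=0$ by any value in $[0,1]$ thus changes $C^{-2}$ by less than the last term of Eq.~\eqref{lower}. By Eq.~\eqref{strip}, this covers the outcome of a preceding stage with $V_T\gtrsim k_\mathrm{max}$, where Eq.~\eqref{gradient} does not apply.

Substituting Eq.~\eqref{Tf} and restoring the sign of $q$, we arrive at our main result:
\begin{equation}\label{main}
  \xi^{(\infty)}=7.19\,C\,\mathrm{sgn}(q)\left(\frac{\mu^4\tilde B^4M_0^2\,\tilde k_\mathrm{max}}{G_\mathrm{F}}\right)^{1/7},\qquad
  0.63<C<1.14 .
\end{equation}
It holds for $10^{-4}\le|q|\le1$ and $T_0\ge1.6T_f$, to leading order in $r$ and in $V_T/k_\mathrm{max}$ near $T_f$.

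As an example, let $\nu_\tau$ have the moment $\mu=10^{-12}\mu_\mathrm{B}$. Such a value needs physics beyond the Dirac mass, but it obeys the red-giant limit $1.2\times10^{-12}\mu_\mathrm{B}$~\cite{CR}. We take $\tilde B=10^{-6}$, $\tilde k_\mathrm{max}=2.5\times10^{-12}$, $T_0=100\,\text{MeV}$, and $M_0=1.9\times10^{18}\,\text{GeV}$. Equation~\eqref{Tf} gives $T_f=50\,\text{MeV}$ and $\xi_f=1.8\times10^{-4}$, so that
\begin{equation}\label{num2}
  |\xi^{(\infty)}|\approx(1.1\text{--}2.0)\times10^{-4}.
\end{equation}
Both expansion parameters are small. The first is $W/k_\mathrm{max}=0.027z^4$. For the second, $S/H=6.6\times10^{-3}\,z\,s(x)$ and $s\le2.6$ imply $r<0.035$. The contribution to the effective number of neutrinos is accordingly below $0.035$. For these $T_0$ and $r$, Eq.~\eqref{bound} gives $|\xi|<1.2\times10^{-3}$. No other spectrum with the same sterile abundance can therefore exceed Eq.~\eqref{num2} by much more than a factor of ten.

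\section{Conclusion\label{sec:concl}}

We have shown that a helical magnetic field creates an asymmetry of Dirac neutrinos after EWPT. Neutrinos and antineutrinos sample the same spectral function $S$ at the two points $V_L\mp V_T$. The difference of their spin-flip rates moves lepton number into the sterile states, where it remains after the field has decayed.

This improves on the result of Ref.~\cite{SD} in three respects. First, the asymmetry comes from a true source and does not depend on the choice of the initial time. Second, it is larger by two orders of magnitude for the minimal magnetic moment, Eq.~\eqref{num1}, and by about seven for $\mu=10^{-12}\mu_\mathrm{B}$, Eq.~\eqref{num2}. Third, in the nonlinear regime the field need not be maximally helical, since the instability in Eq.~\eqref{instab} amplifies a small seed up to the attractor.

The mechanism also has a definite ceiling. For $T_0=150\,\text{MeV}$ and $r=0.1$, Eq.~\eqref{bound} gives $|\xi|\lesssim3\times10^{-3}$ for every isotropic field. This is below the BBN limit quoted in the Introduction.

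Our results refer to one Dirac species in a prescribed field. We have not specified the origin of the field or solved the magnetohydrodynamic equations, and we have not followed the later three-flavor evolution. Oscillations will share the asymmetry of Eq.~\eqref{num2} among the flavors while conserving its sum. The annihilation of muons and pions will dilute it by a factor of about $0.7$.

\appendix

\section{Range of validity of the kinetic equations\label{sec:app}}

This appendix gives order-of-magnitude estimates of the neglected effects. Unless stated otherwise, they refer to the example in Eq.~\eqref{num2}.

The derivation of Eq.~\eqref{kin} requires a small precession angle per correlation length and a slowly varying background. At $T_f$ we have $\mu B/k_\mathrm{max}\approx6\times10^{-6}$ and $H/k_\mathrm{max}\approx10^{-8}$.

The weak collision rate is $2D\sim10^5z^3H$. It greatly exceeds both the spin-flip rate and the rate $z^7|s''|H\lesssim20z^7H$ at which $V_L$ relaxes to the attractor. The active distributions therefore remain thermal and isotropic. At the same time $D/k_\mathrm{max}\sim10^{-3}$ at $T_f$. Thus the damping hardly changes Eq.~\eqref{S}, and a neutrino averages over many correlation lengths between collisions. In Eq.~\eqref{weak} the relative correction due to damping is of order $D/V_T\approx0.02$.

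The nucleons add $-G_\mathrm{F}n_n/\sqrt2$ to $V_L$, where $n_n$ is the neutron density. This shifts $x$ by about $2\times10^{-6}$ and is negligible as a seed for $|q|\ge10^{-4}$. The magnetic corrections to the potentials have the relative size $eB/T^2$~\cite{EGR}.

At $T_f$ the vacuum oscillation frequency is $\Delta m^2/2p\sim10^{-17}\,\text{MeV}$, whereas $V_T\approx3\times10^{-12}\,\text{MeV}$. Flavor conversion becomes effective only below about $15\,\text{MeV}$~\cite{Dolgov}. Already at $25\,\text{MeV}$ the remaining growth of $y$ is at most $3.32z^5/5\approx0.02$.

In the example of Eq.~\eqref{num1} the situation is reversed. There the atmospheric frequency exceeds the flavor-dependent thermal potential by a factor of about twenty, so $\nu_3$ propagates as an eigenstate. Its electron admixture raises $c_T$ by $2|U_{e3}|^2M_Z^2/M_W^2\approx6\%$, which changes Eq.~\eqref{weak} by less than $2\%$. The contribution of $\nu_2$ is suppressed by $m_2^2/m_3^2\approx0.03$.

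It remains to check that the field is frozen while the asymmetry is produced. Ohmic decay is negligible, since $k_\mathrm{max}^2/(\sigma_\mathrm{cond}H)\sim10^{-4}\,T/\sigma_\mathrm{cond}$ and $\sigma_\mathrm{cond}>T$. In the example of Eq.~\eqref{num1} the Alfv\'en velocity $v_\mathrm{A}$ satisfies $v_\mathrm{A}k_\mathrm{max}/H\approx0.05$, so the fluid has no time to distort the field.

In the example of Eq.~\eqref{num2} the fluid is held by the drag of neutrinos, whose mean free path exceeds the correlation length~\cite{BJ}. The drag force density is $-\gamma G_\mathrm{F}^2T^9\mathbf v$, with $\gamma$ of the order of a few. Balancing it against the Lorentz force, we find the displacement per Hubble time in units of $k_\mathrm{max}^{-1}$:
\begin{equation}
  \frac{k_\mathrm{max}v}{H}\sim\frac{\tilde k_\mathrm{max}^2\tilde B^2M_0}{\gamma G_\mathrm{F}^2T^5}\approx\frac{0.3}{\gamma z^5}.
\end{equation}
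The field thus starts to evolve only at $z\approx0.6$, when the remaining growth of $y$ is at most $0.05$.

A later inverse cascade does not reverse the source in Eq.~\eqref{gradient}, provided that the spectrum keeps its shape and $T^3/k_\mathrm{max}$ does not increase. In that case $x$ remains in the interval $[0,x_*]$, where $s'\ge0$. The second condition allows the comoving correlation length to grow as fast as the square of the scale factor. This is faster than the growth found for helical fields in the turbulent and neutrino drag regimes~\cite{BJ}.

\end{document}
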